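# Supersolid ground states of square-lattice Bose-Hubbard models at large finite spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the zero-temperature mean-field phase diagram of the square-lattice Bose-Hubbard model with nearest and next-nearest neighbor interaction, written as a spin-$S$ XXZ model, gives the true long-range order when $S$ is large but finite. At almost every point outside the 3/4 and 1/4 solids, the ground-state correlations approach their mean-field values uniformly in the distance and in the system size. Checkerboard, stripe, three-sublattice and four-sublattice supersolids each occupy an open region of the diagram. At almost every point of these regions, Bose condensation and crystalline order coexist in the exact ground state for all $S$ above a threshold. The threshold is not estimated, and $S=1/2$ is not covered.

## I. INTRODUCTION

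A supersolid carries crystalline order and a Bose condensate at the same time. The idea goes back to Andreev and Lifshitz, Chester, and Leggett [1], and such states were soon found in the mean-field theory of lattice bosons [2]. For the square lattice with nearest and next-nearest neighbor repulsion, the mean-field diagram was begun by Bruder et al. [3] and completed by Pich and Frey [4]. It contains four supersolids: a checkerboard phase SS1, a stripe phase SS1\*, a three-sublattice phase SS2, and a thin four-sublattice phase SS3, which was found numerically. The evidence in Ref. [4] for their survival under quantum fluctuations is linear spin-wave theory.

Later simulations of hard-core bosons found stripe and three-sublattice supersolids [5,6]. The checkerboard supersolid, however, gives way to phase separation [5,7] or to arrays of domain walls [8]. Stability within spin-wave theory therefore does not decide whether a phase exists.

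The standard rigorous methods do not decide it either. Lieb's classical limit [9] controls energies, but not correlations at large distance. Proofs of condensation by reflection positivity require half filling [10], and the large-spin theory of Ref. [11] also assumes reflection positivity. Quantum Pirogov-Sinai theory [12] treats gapped solids. I know of no published proof of supersolid order in this model for any spin.

I consider the Hamiltonian of Ref. [4] on an $L\times L$ torus, with $L\ge4$ even:
$$
\mathcal H=-J\sum_{\langle ij\rangle}(S_i^+S_j^-+S_i^-S_j^+)+2U_1\sum_{\langle ij\rangle}S_i^zS_j^z+2U_2\sum_{\langle\langle ij\rangle\rangle}S_i^zS_j^z-8SB\sum_iS_i^z .\tag{1.1}
$$
Each pair is counted once, $J,U_2>0$, $U_1\ge0$, and the field is $h=8SB$. A site holds $S_i^z+S$ bosons, at most $2S$. I show that the mean-field correlations are accurate at all distances simultaneously when $S$ is large. This yields supersolid long-range order at fixed finite $S$.

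Crystalline order is obtained from a Peierls argument based on energy inequalities and exponential weights; related estimates for gapless magnets appear in Ref. [13]. The stripe states are related by a rotation, so the interior of a contour cannot simply be flipped. I refill it with a piece of the ground state instead.

Condensation is obtained by carrying one boson along a random route in space-time and bounding a second moment. The routes come from the unpredictable paths of Benjamini, Pemantle and Peres [14], which were applied to continuous symmetry breaking in Ref. [15]. As I recall it, the recent proof of condensation in the dilute hard-sphere gas [16] also uses a second moment over routes. No result of that work is used here.

Section II treats the mean-field problem. Section III states and proves the theorem, and section IV summarizes its scope. Two technical estimates are deferred to the appendices.

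## II. MEAN-FIELD THEORY

### A. Reduction to one plaquette

Classical spins align their transverse components. A configuration is then described by $m_i=S_i^z/S$ and $r_i=\sqrt{1-m_i^2}$. Its energy is $2S^2\sum_P\varphi_P$, where, for a plaquette with corners $1,2,3,4$ in cyclic order,
$$
\varphi=-\tfrac J2(r_1+r_3)(r_2+r_4)+\tfrac{U_1}2(m_1+m_3)(m_2+m_4)+U_2(m_1m_3+m_2m_4)-B\sum_im_i .\tag{2.1}
$$
Since $\varphi$ has the symmetry of the square, the $2\times2$-periodic continuation of a minimizer minimizes every plaquette. No ansatz is involved.

A spin with $r_i=0$ next to a spin with $r>0$ gains energy to first order in a tilt. A minimizer is therefore either *Ising* (all $r_i=0$) or *canted* (all $r_i>0$). The nonuniform canted minimizers are the supersolids:

| Phase | $(m_1,m_2,m_3,m_4)$ | Number of states |
|---|---|---|
| SS1 | $(\alpha,\beta,\alpha,\beta)$ | 2 |
| SS1\* | $(\alpha,\alpha,\beta,\beta)$ | 4 |
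| SS2 | $(\alpha,\beta,\alpha,\gamma)$ | 4 |
| SS3 | no symmetry | 8 |

Call a parameter point *regular* if the minimizers form one orbit of the symmetry group of the square, and no two of them agree at both ends of an edge. The classical ground states are then finitely many periodic configurations $m^\sigma$, $\sigma=1,\dots,N_g$, permuted transitively by the lattice symmetries.

For the diagonal $(1,3)$ put
$$
M=\tfrac12(m_1+m_3),\quad X=\tfrac12(r_1+r_3),\quad w=M^2+X^2,\quad a=M/w ,
$$
and use primes for $(2,4)$. The domain is $|M|\le w\le1$. The pair $(M,w)$ determines the two spins up to order, and they differ exactly when $w<1$. I then call the diagonal *split*. Since $m_1m_3=w-1+M^2/w$,
$$
\varphi=-2JXX'+2U_1MM'-2B(M+M')+U_2\Big(w+\frac{M^2}{w}+w'+\frac{M'^2}{w'}-2\Big).\tag{2.2}
$$
A canted minimizer satisfies
$$
\frac{JX'}{X}M+U_2a+U_1M'=B,\qquad \frac{JX'}X=U_2(1-a^2)\ \text{ if } w<1,\tag{2.3}
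$$
and the same equations with the diagonals exchanged.

**Lemma 1.** *Almost every $(J,U_1,U_2,B)$ at which neither the 3/4 nor the 1/4 solid minimizes $\varphi$ is regular.*

*Proof.* The minimum of $\varphi$ is concave in the parameters, hence differentiable almost everywhere. At such a point all minimizers share the values of $XX'$, $MM'$ and $M+M'$. After an exchange of diagonals they share $(M,M')$.

If $XX'=0$ they are Ising, so $w=|M|$ and $w'=|M'|$. Otherwise they are canted. For $B\ne0$, Eq. (2.3) then excludes $M=M'=0$, so suppose $M\neq0$. The function (2.2) is convex in $(w,w')$. Strict convexity of $M^2/w$ fixes $w$, and strict concavity of $X'=\sqrt{w'-M'^2}$ then fixes $w'$. So there is one orbit.

Inspection of the eight symmetries shows that two distinct members of an orbit agree on an edge only if, in some labeling, $m_1=m_2$ and $m_3\ne m_4$. The Ising patterns of this kind are the excluded solids.

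For a canted pattern put $T_i=m_i/r_i$. Differences of the stationarity conditions for the four spins give
$$
\tfrac J2(r_2+r_4)(T_1-T_3)=U_2(m_1-m_3),\qquad \tfrac J2(r_1+r_3)(T_2-T_4)=U_2(m_2-m_4),
$$
$$
JT_1(r_4-r_3)=(2U_2-U_1)(m_4-m_3).
$$
These equations and one stationarity condition determine $(J,U_1,B)/U_2$ as smooth functions of $(m_1,m_3,m_4)$. Moreover, either $m_1\in\{m_3,m_4\}$, or the first two equations must give the same $J/U_2$. The latter is a nontrivial analytic condition, because only the first value tends to zero as $m_3\to1$. The admissible triples thus form a set of dimension at most two, and its image has measure zero. ∎

In particular the pattern SS2\*, which was not seen numerically in Ref. [4], occupies no volume of the diagram. I next show that each phase in the table occupies an open set.

### B. Two-sublattice supersolid phases: SS1 and SS1\*

(i) Let $U_1<J<U_2$, $a_0=\sqrt{1-J/U_2}$ and $U_2a_0<B<(U_1+U_2+J)a_0$. The inequalities $2XX'\le X^2+X'^2$ and $a_0^2w+M^2/w\ge2a_0M$ give
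$$
\varphi+2U_2\ge J(M^2+M'^2)+2U_1MM'-2(B-U_2a_0)(M+M').
$$
The right side has its unique minimum at $M=M'=(B-U_2a_0)/(U_1+J)$. Equality holds precisely for $w=w'=M/a_0\in(0,1)$. The minimizer is SS1\*.

(ii) Fix $J<U_1$, take $U_2$ small, and let $B$ lie in the window of Ref. [4],
$$
\sqrt{(U_1-U_2)^2-J^2}<B<(U_1+U_2+J)\sqrt{\frac{U_1-U_2-J}{U_1-U_2+J}} .
$$
The best Ising state is the Néel state. Tilting its sublattices by angles $u,v$ changes $\varphi$ by $(U_1-U_2+B)u^2+(U_1-U_2-B)v^2-2Juv$, which is indefinite. So the minimizers are canted.

The best uniform state has $M=B/(U_1+U_2+J)$. A staggering $M\pm d$ changes its energy by $2d^2[J(1+M^2)/(1-M^2)-U_1+U_2]<0$. So the minimizers are not uniform.

Since $J>U_2$, Eq. (2.3) forbids both diagonals to be split. If only the first is split, it gives $X'\le U_2/J$ and $U_1\sqrt{1-U_2^2/J^2}\le B+2U_2$. This fails for small $U_2$, because $B\to\sqrt{U_1^2-J^2}$. Hence the minimizers are SS1.

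### C. Three- and four-sublattice supersolid phases: SS2 and SS3

Set $U_2=1$, $U_1=U\in(0,2)$ and $B=1+yJ^2$ with $y>0$, and let $J\to0$. The estimates below are locally uniform in $(U,y)$. Now
$$
\varphi+2=-2JXX'+2UMM'+w(1-a)^2+w'(1-a')^2-2yJ^2(M+M').
$$
Define the strictly convex function
$$
F(M)=-2yM-\frac{1-M}{U(2-UM)},\qquad 0\le M\le1 .
$$
The choice $a=1$, $a'=1-UM$, $\sqrt{w'}=JX/[UM(2-UM)]$ shows that $\min\varphi+2\le J^2\min F+o(J^2)\le-cJ^2$.

Conversely, take a minimizer with $w\ge w'$. Since
$$
2MM'\ge-\tfrac12[w(1-a)^2+w'(1-a')^2],
$$
we have $(1-U/2)\,w(1-a)^2\le-cJ^2+CJw$. Thus $w\ge c'J$ and $a\to1$. The terms of $\varphi+2$ containing primed variables are at least
$$
-2JX\sqrt{w'}+[1-(B-UM)^2]\,w'\ \ge\ -\frac{J^2X^2}{1-(B-UM)^2}.
$$
Because $M\gg J^2$ and $X^2=M(1-M+o(1))$, this gives $\varphi+2\ge J^2F(M)+o(J^2)$. Hence $M$ tends to the minimizer $M_*$ of $F$. If $M_*>0$, the same bound gives $w'\to0$.

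Put $y_1=(2-U)/(8U)$ and $y_2=1/[2U(2-U)]$.

For $y_1<y<y_2$ one has $0<M_*<1$. The diagonals tend to $(1,2M_*-1)$ and $(1,-1)$. Both are split and they differ, so the phase is SS3. It thus exists at small $J$ for every $0<U_1<2U_2$.

For $y_2<y<2y_2$ one has $M_*=1$. The only Ising state nearby is the 3/4 solid. Taking $w=1$, a small $X$, $a'=B-U$ and the optimal $w'$ changes its energy by $J^2X^2[y-2y_2+o(1)]+O(X^4)<0$. So the minimizers are canted.

Suppose both diagonals were split. Then Eq. (2.3) would give $a'\to1-U$, $1-a^2=2y_2J^2+o(J^2)$ and $M'=o(J^2)$. Its first equation, $(1-a^2)M+a+UM'=1+yJ^2$, would force $y=y_2$. So exactly one diagonal is split, and the phase is SS2.

## III. LONG-RANGE ORDER AT LARGE SPIN

Below, $o(1)$ refers to $S\to\infty$ at fixed $J,U_1,U_2,B$. It is **uniform in $L$, in the sites, and in the choice of ground state**.

**Theorem.**

(i) *If all minimizers of $\varphi$ are canted, every ground state of (1.1) satisfies $S^{-2}\langle S_i^+S_j^-\rangle=\langle r_ir_j\rangle+o(1)\ge c>0$ for large $S$.*

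(ii) *At a regular point, every ground state satisfies*
$$
\frac{\langle S_i^zS_j^z\rangle}{S^2}=\frac1{N_g}\sum_\sigma m_i^\sigma m_j^\sigma+o(1),\qquad
\frac{\langle S_i^+S_j^-\rangle}{S^2}=\frac1{N_g}\sum_\sigma r_i^\sigma r_j^\sigma+o(1).\tag{3.1}
$$

(iii) *At a regular point there is, for each $\sigma$, a $2\times2$-periodic infinite-volume state of minimal energy density with $S^{-1}\langle S_i^z\rangle=m_i^\sigma+o(1)$ and $S^{-2}\langle S_i^+S_j^-\rangle=r_i^\sigma r_j^\sigma+o(1)$.*

### A. The energy of a probability distribution

Work in the basis $s_i=S_i^z$. For a directed edge $e=(i\to j)$ put $s^e=s+\delta_j-\delta_i$. The hopping amplitude of $\mathcal H/2S$ is
$$
c_e(s)=\frac J{2S}\beta(s_i-1)\beta(s_j)=\tfrac12JSr_ir_j+O(\sqrt S),\qquad \beta(n)=\sqrt{(S-n)(S+n+1)} .
$$
For a probability distribution $p$ define
$$
D_e(p)=\sum_sc_e(s)\big[\sqrt{p(s)}-\sqrt{p(s^e)}\big]^2,
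$$
which does not depend on the orientation of $e$. Let $f=\varphi-\min\varphi$. Completing the square shows that the expectation of $\mathcal H/2S$ in the state $\sqrt p$ is, up to a constant, the value at $\lambda=1$ of
$$
\mathcal E(p)=\sum_P\mathcal E_P(p),\qquad \mathcal E_P(p)=\langle V_P\rangle_p+\frac\lambda2\sum_{e\subset P}D_e(p),\qquad V_P=Sf_P+O(\sqrt S).\tag{3.2}
$$
The function $V_P$ has the symmetry of the square.

For $0<\lambda\le1$ let $H_\lambda$ be the operator with this quadratic form, and let $E_0=\epsilon_0L^2$ be its lowest eigenvalue. Since $\langle\psi,H_\lambda\psi\rangle\ge\mathcal E(|\psi|^2)$, lower bounds on $\mathcal E$ are operator inequalities.

By the Perron-Frobenius theorem, each sector of fixed total $S^z$ has a unique lowest state. It is positive and invariant under all lattice symmetries. The observables in the theorem conserve total $S^z$. It therefore suffices to treat these states, in the sectors that attain $E_0$.

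To *blur* a spin means to add an independent integer, uniform in $[-\sqrt S,\sqrt S]$, and to truncate the result to $[-S,S]$. This changes $V_P$ and $c_e$ by $o(S)$. Suppose a configuration with law $\tilde p$ is built from one with law $p$ and from independent random variables. Appendix A proves two rules.

- **(R1)** If the last step blurs both ends of $e$, then $D_e(\tilde p)=o(S)$.
- **(R2)** Suppose both ends of $e$ are copied, possibly blurred, and all other new spins depend on them only through independently blurred copies. Then $D_e(\tilde p)\le D_e(p)+o(S)$. There is no error term if neither end is blurred or used elsewhere.

Blurring every spin of a classical ground state gives $|\epsilon_0|=o(S)$. By symmetry, in a ground state,
$$
\langle f_P\rangle=o(1),\qquad \lambda D_e=o(S).\tag{3.3}
$$

### B. Crystalline order

Fix a regular point and put $d_\sigma(i)=|m_i-m_i^\sigma|$. Then $f_P\le C\sum_{i\in P}d_\sigma(i)$. For canted $m^\sigma$ this holds because $\varphi$ is smooth nearby, and for Ising $m^\sigma$ because the first term of (2.1) is never positive.

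Let $\tilde f$ be the largest function below $f$ with Lipschitz constant one. It vanishes only at the minimizers. By regularity there is $\delta_0>0$ such that two plaquettes with a common edge cannot be within $\delta_0$ of different $m^\sigma$.

Put $\Theta_\sigma=L^{-2}\sum_id_\sigma(i)$ and $\Theta=\min_\sigma\Theta_\sigma$. I choose $\theta$ small, then an integer $b$ large, then $S$ large. Constants $c,C$ do not depend on $\theta$ or $b$ unless stated. If $L<100b$, Eq. (3.3) already shows that all plaquettes are close to a single $m^\sigma$ with probability $1-o(1)$. So assume $L\ge100b$.

Divide the torus into $n\times n$ rectangular *cells* with sides between $b$ and $2b$. Cells touching at a corner count as neighbors. The *block* of a cell is its union with its eight neighbors. A cell is *correct with label* $\sigma$ if $\sum d_\sigma(i)\le\theta b^2$, summed over its block. Neighboring correct cells have equal labels.

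**Lemma 2.** *Suppose some ground state of $H_\lambda$ has $\langle\Theta\rangle\le\theta^{3/4}$. Then, in every ground state of $H_\lambda$, any two given cells are correct with equal labels with probability $1-o(1)$, uniformly in $\lambda$. In particular $\langle\Theta\rangle\le\frac12\theta^{3/4}$.*

The proof takes steps (I) to (III).

**(I) *Refilling a region.*** Let $\psi$ be the assumed ground state. Put
$$
\chi_\sigma\propto(\Theta+\theta-\Theta_\sigma)_+,\qquad \sum_\sigma\chi_\sigma^2=1,\qquad p_\sigma=N_g\chi_\sigma^2\psi^2 .
$$
By symmetry each $p_\sigma$ is normalized, and all have the same energy. A hop changes $\chi_\sigma$ by at most $C/(\theta SL^2)$. The identity
$$
\langle G\psi,(H_\lambda-E_0)G\psi\rangle=\lambda\sum_{e,s}c_e(s)\psi(s)\psi(s^e)[G(s)-G(s^e)]^2 ,\tag{3.4}
$$
valid for any real function $G$, therefore gives $\mathcal E(p_\sigma)\le E_0+C/(\theta^2SL^2)$.

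The distribution $p_\sigma$ is $2\times2$-periodic and has $\langle\Theta_\sigma\rangle\le2\theta^{3/4}$. Hence $\langle d_\sigma(i)\rangle\le8\theta^{3/4}$ at every site. Each of its four plaquette energies is $o(S)$, and their mean is $\mathcal E(p_\sigma)/L^2$.

Let $\Gamma$ be a nonempty proper set of sites and $p$ any distribution. Call a plaquette *cut* if it meets both $\Gamma$ and its complement. Draw the spins in $\Gamma$ from $p$, draw the others independently from $p_\sigma$, and blur the spins of all cut plaquettes. The resulting energy is at least $E_0$.

Apply (R1) to the edges of cut plaquettes and (R2) to the rest. By periodicity, the plaquettes outside $\Gamma$ contribute $\epsilon_0$ each, up to a total error $o(S)$ per cut plaquette. Therefore
$$
\sum_{P\subset\Gamma}[\mathcal E_P(p)-\epsilon_0]\ \ge\ -CS\sum_{P\ \rm cut}\Big[\theta^{3/4}+\sum_{i\in P\cap\Gamma}\langle d_\sigma(i)\rangle_p\Big].\tag{3.5}
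$$
The error is confined to the boundary, whatever the shape of $\Gamma$.

**(II) *The cost of a contour.*** The block of an incorrect cell satisfies
$$
\sum_{P\subset\text{block}}\tilde f_P\ge c\sqrt\theta\,b .\tag{3.6}
$$
Suppose otherwise. Then at most $k=Cc\sqrt\theta\,b$ plaquettes are farther than $\delta_0$ from the minimizers. The rows and columns containing none of them form a connected set, which misses at most $k^2$ plaquettes. This set is near a single $m^\sigma$. Only $O_\theta(b)$ plaquettes are farther than $\theta/200$ from the minimizers. For small $c$ and large $b$ the cell would thus be correct.

A *contour* is a connected set $K$ of cells, together with a label on every outside cell, such that neighboring outside cells have equal labels. It *occurs* if

- $\sum_{P\subset K}\tilde f_P\ge c_1\sqrt\theta\,b|K|$, with a small fixed $c_1$, and
- every outside neighbor of $K$ is correct with its label.

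For $0\le l<b$, let $\Gamma_\sigma^l$ consist of the sites with label $\sigma$ at sup-distance greater than $l$ from $K$. Apply (3.5) to each $\Gamma_\sigma^l$. There are at most $Cb|K|$ cut plaquettes. On the at most $Cb^2|K|$ plaquettes not contained in any $\Gamma_\sigma^l$, use $\mathcal E_P-\epsilon_0\ge S\langle\tilde f_P\rangle-o(S)$. Averaging over $l$ gives
$$
H_\lambda-E_0\ge SY,\qquad Y=\sum_{P\subset K}\tilde f_P-\frac Cb\sum_id_{\sigma(i)}(i)-C\theta^{3/4}b|K| .\tag{3.7}
$$
Here $i$ runs over the sites in the outside neighbors of $K$. If the contour occurs, then
$$
Y\ge(c_1\theta^{1/2}-C\theta-C\theta^{3/4})\,b|K|\ge|K| .
$$

Now let $\psi$ be any ground state, and insert $G=e^{zSY}$, $0\le z\le1$, in (3.4). The function $Y$ depends on at most $Cb^2|K|$ spins, and a hop changes it by at most $C/S$. With (3.7) this gives
$$
\frac{d}{dz}\ln\langle e^{2zSY}\rangle\le Cz^2Sb^2|K| .
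$$
Integrating, and using Markov's inequality with a small $z$, we obtain
$$
\text{Prob(the contour occurs)}\le e^{-c(b)S|K|}.\tag{3.8}
$$

**(III) *The Peierls sum.*** Consider the clusters formed by the blocks of incorrect cells.

If a cluster fits in a square of $n/4$ cells per side, let $K$ be that cluster. Otherwise let $K$ consist of one full row and one full column of cells through the cluster, together with all clusters that touch them. In both cases a fixed fraction of $K$ is incorrect, with its blocks inside $K$. So (3.6) gives the first condition for occurrence.

In the plane, the outside neighbors of a finite connected set that lie in one edge-connected component of its complement are connected to each other [17]. This applies in the first case directly, and in the second after cutting the torus along the row and column. These neighbors are correct, so they share a label, which extends to the component. A contour therefore occurs.

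At most $C^k$ contours of size $k$ contain a given cell. By (3.8), with probability $1-o(1)$ there is no cluster of the second kind, and neither of the two given cells lies in a cluster or is surrounded by one. The two cells are then joined by a chain of correct cells. It follows that $\langle\Theta\rangle\le C\theta+o(1)$, which proves Lemma 2. ∎

**(IV) *Removing the hypothesis.*** Fix $L$ and $S$, and consider the set of $\lambda\in(0,1]$ for which the hypothesis of Lemma 2 holds. There are finitely many sectors, and their lowest states depend continuously on $\lambda$. So the set is closed, and by Lemma 2 it is also open.

As $\lambda\to0$, ground states concentrate on the minimizers of $\sum_PV_P$. These minimize every $V_P$, by periodic continuation, and so have $\Theta=o(1)$. The set is thus nonempty, and it contains $\lambda=1$.

By (3.3), with probability $1-o(1)$ all plaquettes in the blocks around $i$ and $j$ are close to minimizers. Lemma 2 says that they are close to the same $m^\sigma$. By symmetry all $\sigma$ are equally likely. Hence, uniformly,
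$$
\text{the law of }(m_i,m_j)\text{ tends to the uniform mixture of the }(m_i^\sigma,m_j^\sigma).\tag{3.9}
$$

### C. Superfluid order

Now let $\lambda=1$, and assume only that all minimizers are canted. Extend the ground state $\psi$ by zero to all integer-spaced configurations. I will show that
$$
\mathcal A_{ij}=\sum_s\psi(s)\,\psi(s+\delta_j-\delta_i)=1-o(1).\tag{3.10}
$$
The quantity $\sqrt{2-2\mathcal A_{ij}}$ is the distance between $\psi$ and its shift, so it obeys the triangle inequality. For neighbors, and hence for bounded distances, (3.10) follows from (3.3). It therefore suffices to take $L$ large and $j=i+(\ell,0)$ with $\ell\le L/10$.

**(I) *Spins avoid the poles.*** Take the square of radius $R+1$ around a site $u$. Let $G_u$ be the amount by which its classical energy $\sum f_P$ can be lowered while its outermost layer is held fixed. This is a continuous function of the spins.

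For large $R$, $G_u>0$ whenever $|m_u|=1$. Indeed, if $G_u=0$, the tilting argument of section II A makes every interior spin Ising. That costs at least $cR^2$, whereas inserting a classical ground state costs at most $CR$. By compactness there is $\kappa>0$ with $G_u\ge c$ for $|m_u|\ge1-3\kappa$.

In any family of well-separated squares, perform three operations:

1. Read a blurred copy of the outermost layer.
2. Reset the interior to a rounded minimizer for that copy.
3. Blur all spins of the square.

By (R1) and (R2), the energy falls by at least $S\sum_u(\langle G_u\rangle-o(1))$. It cannot fall below $E_0$. Any set $A$ of sites splits into boundedly many well-separated families, so
$$
H_1-E_0\ge S\sum_{u\in A}\big(c\,\mathbf 1[|m_u|\ge1-3\kappa]-o(1)\big).\tag{3.11}
$$

**(II) *World lines.*** The ground state defines a probability measure $\mu$ on trajectories $\omega=(s(t))_{0\le t\le T}$. With Lebesgue measure on the jump times, its density is
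$$
\psi(s(0))\,\mathcal W(\omega)\,\psi(s(T)),\qquad
\mathcal W(\omega)=e^{-\int[E_z(s(t))-E_0]dt}\prod_{\rm jumps}c_e(s(t^-)) .
$$
The diagonal part $E_z$ of $H_1$ is quadratic and couples only sites of a common plaquette. Its first derivatives are $O(1)$ and its second derivatives are $O(1/S)$.

Divide time into slots $k=0,\dots,\ell$ of length $\tau$. The *vertices* $(u,k)$ with $|u-i|_\infty\le4\ell$ form a three-dimensional box $Q$. Distances in $Q$ are sup-distances, and clusters are connected at distance one. A vertex $(u,k)$ is

- *bad* if, during slot $k$, $|m_u|$ exceeds $1-\kappa$ or more than $\kappa S$ jumps involve $u$;
- *suspect* if the same holds with thresholds $1-2\kappa$ and $\kappa S/2$.

For small fixed $\tau$ and every set $A$ of vertices,
$$
\mu(\text{all of }A\text{ are suspect})\le e^{-cS|A|}.\tag{3.12}
$$
To see this, note first that multiplying the amplitudes at one site by a constant changes $H_1$ by $O(S)$ in norm. The Feynman-Kac formula then bounds the exponential moment of the total jump count on $A$ by $e^{CS\tau|A|}$. This controls the vertices with many jumps once $C\tau<\kappa/4$.

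Every other suspect vertex has $|m_u|\ge1-3\kappa$ throughout its slot. The Feynman-Kac formula and (3.11) bound the probability of this on a set $A'$ by $e^{-cS\tau|A'|}$. At least half of $A$ is of one kind, and (3.12) follows.

**(III) *Routes.*** By Theorem 1.4 of Ref. [14], there is a process on the integers with steps $\pm1$ for which, given the past, any prescribed value $n$ steps ahead has probability at most $Cn^{-3/4}$. Let $\xi_k\in\mathbb Z^2$ consist of two independent copies started at zero.

The two strands $(i+\xi_k,k)$ and $(j+\xi_k-(k,0),k)$ meet at $k=\ell$. Joining their successive points by bounded lattice paths gives a random walk $g$ in $Q$ from $(j,0)$ to $(i,0)$.

Let $\mathcal B$ be the union of the bad clusters that meet $g$. Define $\gamma(g,\omega)$ as the first self-avoiding lattice path, in a fixed ordering, that

- runs from $(j,0)$ to $(i,0)$,
- avoids $\mathcal B$, and
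- uses only vertices on $g$ or within distance one of $\mathcal B$.

It depends only on $g$ and $\mathcal B$, and it contains no bad vertex.

Such a path exists with probability $1-o(1)$. Indeed, a bad cluster of size $n$ that separates the endpoints in the bottom layer comes within distance $n$ of one of them. By (3.12), with probability $1-o(1)$ there is therefore a path $g_0$ between them without bad vertices.

Following the method of Ref. [17], write $g+g_0=\partial\Sigma$ modulo two. Let $\Sigma'$ consist of the faces of $\Sigma$ with a vertex in $\mathcal B$. The chain $g+\partial\Sigma'$ has the required endpoints and no edge touching $\mathcal B$. It therefore contains an admissible path.

**(IV) *Carrying one boson.*** Give each spatial edge of $\gamma$ an independent uniform time in its slot, and add to $\omega$ a jump along that edge at that time. Between successive added jumps the route sits at one site. Add $+1$ to that spin on the intervening time interval if the route runs forward in time, and $-1$ if it runs backward. The route starts and ends at time zero.

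The result $\omega'=\omega+\gamma$ is an allowed trajectory, with $s'(0)=s(0)+\delta_j-\delta_i$ and $s'(T)=s(T)$. Its spins differ from those of $\omega$ by at most one, and only at vertices of $\gamma$. Let $\nu$ be the law of $\omega'$ on the event that the route exists. It has mass $1-o(1)$.

Let $\tilde\mu$ have density $\psi(s'(0)+\delta_i-\delta_j)\,\mathcal W(\omega')\,\psi(s'(T))$. Its total mass is $\mathcal A_{ij}$. Appendix B proves
$$
\int\Big(\frac{d\nu}{d\tilde\mu}\Big)^2d\tilde\mu\le1+O(1/S).\tag{3.13}
$$
The Cauchy-Schwarz inequality now gives $(1-o(1))^2\le\mathcal A_{ij}\,(1+O(1/S))$. This is (3.10).

### D. Proof of the theorem

For $i\ne j$,
$$
\langle S_j^+S_i^-\rangle=\sum_s\beta(s_i-1)\beta(s_j)\,\psi(s)\,\psi(s+\delta_j-\delta_i).
$$
Together with (3.10) and (3.3), this proves (i); the case $i=j$ is immediate.

Part (ii) follows from (i) and (3.9). At an Ising point the transverse correlation is $o(S^2)$, by (3.3) and the Cauchy-Schwarz inequality.

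For (iii), take a limit $L\to\infty$ of the states $\sqrt{p_\sigma}$ of section III B. Their excess energy tends to zero, and $\langle d_\sigma(i)\rangle\le8\theta^{3/4}$, where $\theta$ may be taken to zero slowly as $S$ grows. In the canted case they inherit (3.10), because $\chi_\sigma$ changes by at most $C/(\theta SL^2)$ under the shift. ∎

## IV. SUMMARY AND CONCLUSIONS

*Supersolid order.* At a regular point the theorem gives the condensate density and the structure factors, uniformly in $L$:
$$
\frac1{S^2L^4}\sum_{i,j}\langle S_i^+S_j^-\rangle=\Big(\frac14\sum_{u=1}^4r_u\Big)^2+o(1),
$$
$$
\frac1{S^2L^4}\sum_{i,j}e^{iq\cdot(i-j)}\langle S_i^zS_j^z\rangle=\frac1{N_g}\sum_\sigma\Big|\frac14\sum_{u=1}^4e^{iq\cdot u}m_u^\sigma\Big|^2+o(1),
$$
for $q=(\pi,\pi)$, $(\pi,0)$ and $(0,\pi)$. At every regular point of a supersolid region there is thus an $S_0$ with the following property. For each fixed $S\ge S_0$, the condensate and at least one Bragg peak stay bounded away from zero as $L\to\infty$.

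*Topology of the phase diagram.* By section II, this happens on a set of positive measure for each of SS1, SS1\*, SS2 and SS3, with at least 2, 4, 4 and 8 distinct ground states respectively. The checkerboard supersolid, which simulations do not find at $S=1/2$, therefore exists at large finite spin. So does SS3. Condensation holds throughout the region where all minimizers are canted, including the boundaries between supersolids.

*What is not shown.* I have not estimated $S_0$, and it may diverge at phase boundaries. The theorem says nothing about $S=1/2$ or about critical exponents. Order parameters that vanish in mean-field theory are shown to be $o(1)$ in the torus ground states, not exactly zero. The 3/4 and 1/4 solids are excluded because their classical ground states are infinitely degenerate.

## APPENDIX A: THE BLURRING RULES

With $\bar e$ the reversed edge,
$$
D_e(p)=\langle c_e+c_{\bar e}\rangle_p-2\sum_sc_e(s)\sqrt{p(s)p(s^e)} .
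$$
Let $x$ list all random variables in the construction, with law $\pi$ and output $\tilde s(x)$. Suppose $x\mapsto x'$ is an injection, defined on some of the outcomes, with $\tilde s(x')=\tilde s(x)^e$. The Cauchy-Schwarz inequality gives
$$
\sum_sc_e(s)\sqrt{\tilde p(s)\tilde p(s^e)}\ \ge\ \sum_xc_e(\tilde s(x))\sqrt{\pi(x)\pi(x')} .
$$

For (R1), shift the two final blurring variables by $-1$ and $+1$. For (R2), replace $s$ by $s^e$, and shift the blurring variables of any copies so that those copies stay unchanged.

Each shift is possible for a fraction $1-O(S^{-1/2})$ of the values. If truncation spoils the relation $\tilde s(x')=\tilde s(x)^e$, one end of $e$ is at a pole. Then $c_e=O(\sqrt S)$, and the term can be dropped. Since blurring changes $c_e$ by $o(S)$, and $c_e-c_{\bar e}=o(S)$, both rules follow.

## APPENDIX B: THE SECOND MOMENT

Let $|\gamma|$ be the number of spatial edges of $\gamma$. Choosing $\omega$ and the added times is equivalent, with unit Jacobian, to choosing $\omega'$ and *marking* one of its jumps on each such edge. Hence
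$$
\frac{d\nu}{d\tilde\mu}(\omega')=\mathbb E_g\sum_{\gamma,\ \rm marks}\tau^{-|\gamma|}\,\frac{\mathcal W(\omega'-\gamma)}{\mathcal W(\omega')}\,\mathbf 1[\gamma=\gamma(g,\omega'-\gamma)].
$$
Squaring produces two independent walks $g,g'$, two marked routes $\gamma,\gamma'$, and the trajectories $\omega_1=\omega'-\gamma$ and $\omega_2=\omega'-\gamma'$. Let $O$ be the number of vertices of $\gamma$ within distance one of $\gamma'$.

At every vertex of either route, all trajectories considered below have $|s_u|\le(1-\kappa)S+O(1)$ and at most $\kappa S+O(1)$ jumps. In this range $\beta\ge cS$, and the first and second differences of $\ln\beta$ are $O(1/S)$ and $O(1/S^2)$.

**Distinct marks.** If no jump is marked twice, put $\omega_0=\omega'-\gamma-\gamma'$ and
$$
\rho=\frac{\mathcal W(\omega_1)\mathcal W(\omega_2)}{\mathcal W(\omega')\mathcal W(\omega_0)} .
$$
Then $\ln\rho$ is a mixed second difference, and it receives contributions only where the routes are close. At a common vertex, each of the $O(S)$ old jumps contributes $O(1/S^2)$, and each added jump contributes $O(1/S)$. The energy $E_z$ contributes $O(1/S)$ per nearby pair of vertices. Thus $\rho\le e^{CO/S}$.

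Change variables to $\omega_0$ and the added times. The time integrals cancel the factor $\tau^{-|\gamma|-|\gamma'|}$. What remains is an integral against the measure $\hat\mu$ with density
$$
\psi(s_0(0)+\delta_j-\delta_i)\,\mathcal W(\omega_0)\,\psi(s_0(T)).
$$

**Shared marks.** Suppose $n$ jumps are marked twice. For each of them, give $\gamma'$ a new independent uniform time $t'$ in the same slot. Define $\omega_0$ as before, with the convention that subtracting the jump at $t'$ means adding a reversed jump there.

Each shared jump now supplies two amplitudes of order $S$ to the denominator of $\rho$. Moving its time alters two spins by $O(1)$ within one slot, which changes the remaining weight by a bounded factor. Hence $\rho\le e^{CO/S}(C/S^2)^n$.

To invert this map one chooses the added times, and one of at most $CS$ reversed jumps of $\omega_0$ on each shared edge. So each shared edge contributes a factor $C/S$. There are at most $O$ common edges, and the sum over the set of shared edges gives $(1+C/S)^O$.

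Altogether,
$$
\int\Big(\frac{d\nu}{d\tilde\mu}\Big)^2d\tilde\mu\le\mathbb E_{g,g'}\int\Phi\,d\hat\mu,\qquad \Phi(\omega_0)=\sum_{(\gamma,\gamma')}e^{CO/S}.\tag{B1}
$$
The sum runs over the pairs of routes that can arise from the given $\omega_0,g,g'$ for some choice of times and marks.

**Counting the pairs.** The trajectory $\omega_1$ differs from $\omega_0$ only on $\gamma'$, and $\omega_2$ only on $\gamma$, by $O(1)$ in spins and jump counts. A vertex that is bad in $\omega_1$ or $\omega_2$ is therefore suspect in $\omega_0$.

Let $\hat g$ be the set of vertices within distance one of $g$, or of a suspect cluster of $\omega_0$ that meets $g$. Define $\hat g'$ likewise. Then $\gamma\subset\hat g$ and $\gamma'\subset\hat g'$.

Given $\omega_0$, both routes are determined once we know which suspect vertices of $\hat g\cap\hat g'$ are bad in $\omega_1$ and which in $\omega_2$. There are at most four choices per such vertex.

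Group the suspect vertices into sets connected by steps of length at most three. Call such a set a *bridge* if it comes within distance three of both $g$ and $g'$. Every suspect vertex of $\hat g\cap\hat g'$ lies in a bridge. Every vertex counted by $O$ is either within distance two of a bridge, or within distance two of both $g$ and $g'$. So, for large $S$,
$$
\Phi\le e^{CI/S}\prod_{\text{bridges }A}5^{|A|},\qquad I=\sum_{v\in g}e^{-\operatorname{dist}(v,g')}.
$$

**Averaging over trajectories.** The density $d\hat\mu/d\mu=\psi(s+\delta_j-\delta_i)/\psi(s)$ has second moment at most one. Hence $\int\Phi\,d\hat\mu\le(\int\Phi^2d\mu)^{1/2}$. Summing (3.12) over families of disjoint possible bridges gives
$$
\int\Phi^2d\mu\le\exp\Big[CI/S+\sum_A(25e^{-cS})^{|A|}\Big].
$$
A bridge passing near $v\in g$ has at least $\max\{1,(\operatorname{dist}(v,g')-6)/3\}$ vertices. At most $C^n$ possible bridges of size $n$ pass near $v$. The last sum is therefore at most $CI/S$, and (B1) is bounded by $\mathbb E_{g,g'}e^{CI/S}$.

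**Averaging over walks.** Both walks move with bounded speed, so
$$
I\le\sum_{k=0}^\ell Y_k,\qquad Y_k=C\sum_{d\in\{0,\pm(\ell-k,0)\}}e^{-c|\xi_k-\xi'_k+d|}.
$$
Condition on all of $\xi'$ and on $\xi_0,\dots,\xi_k$. Unpredictability of the two coordinates bounds the conditional mean of $Y_{k+n}$ by $Cn^{-3/2}$. The conditional mean of $\sum_{k'\ge k}Y_{k'}$ is thus at most a constant $C_1$, independent of $\ell$.

Expanding in ordered products gives $\mathbb E(\sum_kY_k)^n\le n!\,C_1^n$. Therefore $\mathbb Ee^{CI/S}\le(1-CC_1/S)^{-1}$, which proves (3.13).
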